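\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}
\newcommand{\Exp}{\mathbb{E}}

\title{The maximum Ramsey number of subdivided graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every graph on $n\ge2$ vertices in which no two vertices of
degree at least three are adjacent has Ramsey number at most $4n-6$. For
$n\ge250$ we improve this to $4n-10$, which is best possible for infinitely
many~$n$. This determines the optimal constant in Alon's theorem on subdivided
graphs, which was previously known to lie between $4$ and~$6$.
\end{abstract}

\maketitle

\section{Introduction and results}

By Ramsey's theorem~\cite{Ramsey}, for every graph $H$ and every $k\ge2$ there
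is a least integer $N=R_k(H)$ such that each $k$-colouring of the edges of $K_N$
contains a monochromatic copy of~$H$. We write $R(H)$ for $R_2(H)$. Burr and
Erd\H{o}s~\cite{BE} conjectured in 1973 that for sparse graphs this number is
linear in the order of~$H$. Chv\'atal, R\"odl, Szemer\'edi, and
Trotter~\cite{CRST} confirmed this for graphs of bounded degree, and
Lee~\cite{Lee} for graphs of bounded degeneracy. The constants in these two
results were recently improved by Dragani\'c and Sudakov~\cite{DS} and by Chen
and Lin~\cite{CL}, respectively.

Once a class is known to have linear Ramsey numbers, one may ask for the best
constant. We answer this for one of the classes singled out by Burr and
Erd\H{o}s. A graph is \emph{subdivided} if its vertices of degree at least three
form an independent set. Examples arise from any multigraph by subdividing
every edge at least once. Such graphs may have large degrees, need not be
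bipartite, and need not have small separators. Alon~\cite{Alon} settled the
problem of Burr and Erd\H{o}s for this class by showing that $R(H)\le12n$ for
every subdivided graph $H$ on $n$ vertices. In 1997 Li, Rousseau, and
\v{S}olt\'es~\cite{LRS} lowered the bound to $6n$ and noted that the constant
cannot be smaller than~$4$. To our knowledge this gap has not been narrowed
since.

The lower bound comes from the subdivided graph $K_{2,n-2}$. If $4n-11$ is a
prime power, colour the Paley graph of this order red and its complement blue.
Then any two vertices have at most $n-3$ common neighbours in each colour, and
so $R(K_{2,n-2})\ge4n-10$. We show that $4$ is the correct constant.

\begin{theorem}\label{thm:main}
Every subdivided graph $H$ on $n\ge2$ vertices satisfies $R(H)\le4n-6$.
\end{theorem}

Equality holds for an edge and for a triangle. For larger graphs a more careful
argument reaches the lower bound above.

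\begin{theorem}\label{thm:sharp}
Every subdivided graph $H$ on $n\ge250$ vertices satisfies $R(H)\le4n-10$.
Equality holds for $H=K_{2,n-2}$ whenever $4n-11$ is a prime power.
\end{theorem}

One ingredient of the proofs applies to all bipartite graphs with bounded
degrees on one side, and gives the following density result.

\begin{theorem}\label{thm:density}
Let $a\ge d\ge1$, $b\ge1$, and $0<\gamma\le1$. Let $F$ be a bipartite graph with
classes of sizes $a$ and~$b$, where all vertices of the second class have degree
at most~$d$. If
\begin{equation}\label{eq:density}
 N-1>\gamma^{-d}(b-1)+\gamma^{-1}\Big(a-1+\tbinom{d-1}{2}\Big),
\end{equation}
then every graph with $N$ vertices and at least $\gamma\binom N2$ edges
contains~$F$. In particular, $R_k(F)\le k^d(a+b)$ for all $k\ge2$.
\end{theorem}

A random colouring shows that the constant $k^d$ is optimal for $F=K_{d,b}$ as
$b\to\infty$. For $d=2$ a density theorem with a larger constant is due to Fox
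and Sudakov~\cite{FS}. For $d\ge3$, Lee~\cite[Theorem~1.3]{Lee} showed that
$(1+\varepsilon)\gamma^{-d}(a+b)$ vertices suffice if
$\gamma^{d(d-2)}\le\varepsilon<1$ and $a$ is large enough in terms of $d$
and~$\varepsilon$.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp} have a probabilistic
part and a structural part. The structural lemmas are stated in
Section~\ref{sec:structure} and proved in Section~\ref{sec:comb}. The
probabilistic part is an embedding lemma (Lemma~\ref{lem:emb}), which we state
and apply in Section~\ref{sec:proof}. It is proved in Section~\ref{sec:emb},
together with Theorem~\ref{thm:density}. We begin with the necessary
definitions.

\section{Definitions and tools}

We write $(x)_d=x(x-1)\cdots(x-d+1)$, with $(x)_0=1$. The complete tripartite
graph with classes of sizes $p,q,r\ge0$ is denoted by $K_{p,q,r}$.

\subsection{Subdivided graphs}

We use the same decomposition as Alon~\cite{Alon}. Let $H$ be subdivided, and
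let $A$ be a maximal independent set containing all vertices of degree at least
three. We call $A$ a \emph{frame} of~$H$. Every vertex outside $A$ has degree at
most two and has a neighbour in~$A$. Hence $H-A$ has maximum degree at most one.

\begin{definition}[single, double, type]
The isolated vertices of $H-A$ are called \emph{singles} and its edges are
called \emph{doubles}. Each double $xy$ lies on a walk $uxyv$ with uniquely
determined $u,v\in A$, its \emph{ends}. It is a \emph{loop} if $u=v$. If $|A|=a$
and there are $s$ singles and $t$ doubles, then $H$ has \emph{type} $(a,s,t)$.
We call $H$, together with its frame, \emph{normal} if $1\le a\le s+t$.
\end{definition}

The order of $H$ is $n=a+s+2t$. For normal graphs we therefore have
\begin{equation}\label{eq:normal}
 a\le n/2\qquad\text{and}\qquad s+t\ge n/3.
\end{equation}

\begin{proposition}\label{prop:normal}
Every subdivided graph on $n\ge2$ vertices is a spanning subgraph of a normal
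one.
\end{proposition}

\begin{proof}
Add edges until $H$ is an edge-maximal subdivided graph. If $H$ has minimum
degree at least two, take any frame~$A$. The number of edges leaving $A$ is at
least $2a$ and at most $2s+2t$, so $H$ is normal.

Now suppose that $w$ has degree at most one. It suffices to find a vertex
adjacent to all others, because such a vertex forms a frame with $a=1$. If $H$
has no vertex of degree at least three, then any missing edge at $w$ could be
added, so $w$ is such a vertex. Otherwise $w$ is adjacent to each vertex of
degree at least three, since the edge between them could be added if it were
missing. So there is exactly one vertex $u$ of degree at least three. If some
$v\ne u$ were not adjacent to~$u$, we could add the edge~$wv$. Thus $u$ is
adjacent to all other vertices.
\end{proof}

\begin{proposition}\label{prop:colour}
Let $H$ have type $(a,s,t)$.
\begin{enumerate}[label={\rm(\alph*)}]
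\item\label{col:a} We have $H\subseteq K_{a,t,s+t}$.
\item\label{col:b} If $a\ge2$ and $H$ has no loop, then
  $H\subseteq K_{a-1,t+1,s+t}$.
\item\label{col:c} If $a\ge2$, $s=0$, and $H$ has no loop, then
  $H\subseteq K_{a-2,t+1,t+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put one vertex of each double into a set $B_1$, and put its other vertex and all
singles into a set~$B_2$. Then $A$, $B_1$, and $B_2$ are independent, which
gives~\ref{col:a}. Suppose there are no loops, and fix distinct $v_1,v_2\in A$.
We can split each double so that a vertex adjacent to $v_1$ goes to $B_2$ and a
vertex adjacent to $v_2$ goes to~$B_1$. Moving $v_1$ to $B_1$
gives~\ref{col:b}. If $s=0$, we can also move $v_2$ to~$B_2$, which
gives~\ref{col:c}.
\end{proof}

\subsection{Coloured graphs}

A \emph{coloured} complete graph is one whose edges are coloured red and blue.

\begin{definition}[complete pair]
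A pair $(X,Y)$ of vertex sets is \emph{complete in colour $c$} if all edges $xy$
with $x\in X$, $y\in Y$, and $x\ne y$ have colour~$c$.
\end{definition}

The sets $X$ and $Y$ may intersect, in which case $X\cap Y$ spans a clique of
colour~$c$. A large intersection yields a large tripartite graph.

\begin{proposition}\label{prop:overlap}
Let $(X,Y)$ be complete in colour~$c$. If $|X\cap Y|\ge p$, $|X|\ge p+q$,
$|Y|\ge p+r$, and $|X\cup Y|\ge p+q+r$, then there is a copy of $K_{p,q,r}$ in
colour~$c$.
\end{proposition}

\begin{proof}
Take $P\subseteq X\cap Y$ of size~$p$. By Hall's theorem, $X\setminus P$ and
$Y\setminus P$ contain disjoint subsets of sizes $q$ and~$r$, respectively.
Together with $P$ they span the required graph.
\end{proof}

\section{Obstructions and complete pairs}\label{sec:structure}

In this section $H$ is a normal graph of order $n$ and type $(a,s,t)$, with
frame~$A$. Complete pairs arise when we try to embed its doubles, as in Alon's
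proof~\cite{Alon}.

Suppose that $A$ and the singles have been embedded in colour~$c$, and let $Z$
be a set of host vertices. The \emph{greedy procedure in $Z$} treats the doubles
one at a time, with the loops last. For the current double, let $X$ and $Y$ be
the sets of unused vertices of $Z$ that are joined in colour $c$ to the images
of its two ends, respectively. If an edge of colour $c$ joins $X$ to~$Y$, we
embed the double on this edge. Otherwise the procedure stops.

\begin{definition}[obstruction, depth]
If the procedure stops in this way, we call $(X,Y)$ its \emph{obstruction}. The
\emph{depth} of the obstruction is the number $i\ge1$ of doubles that have not
been embedded.
\end{definition}

An obstruction is complete in the colour other than~$c$. If it occurs at a
loop, then $X=Y$. If $H$ has a loop and the obstruction does not occur at a
loop, then its depth is at least two.

Our first lemma estimates the obstruction when the frame is placed on vertices
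with few blue neighbours.

\begin{lemma}[light vertices]\label{lem:light}
Let $Z$ be a vertex set in a coloured complete graph, and let $|Z|-2\beta\ge s$.
Suppose that at least $a$ vertices outside $Z$ have at most $\beta$ blue
neighbours in $Z$ each. Then there is a red copy of~$H$, or the greedy procedure
in red gives an obstruction $(X,Y)$ of some depth $i$ with
\[
 |X|,|Y|\ge|Z|-\beta-(s+2t-2i),\qquad |X\cap Y|\ge|Z|-2\beta-(s+2t-2i).
\]
\end{lemma}

\begin{proof}
Map $A$ injectively to such vertices. Each image has at least $|Z|-\beta$ red
neighbours in~$Z$, and any two have at least $|Z|-2\beta\ge s$ in common. So the
singles can be embedded into $Z$ one by one. Now run the greedy procedure
in~$Z$. At an obstruction of depth $i$, exactly $s+2t-2i$ vertices of $Z$ have
been used.
\end{proof}

The second lemma deals with vertices that have many blue neighbours, provided
that they also have a large common blue neighbourhood.

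\begin{lemma}[heavy vertices]\label{lem:heavy}
Let $t\ge1$ and $H\subseteq K_{p,q,r}$, where $p\ge1$ and $q\ge t$. Let $X$,
$Y$, $Z$ be disjoint vertex sets in a coloured complete graph such that $(X,Y)$
is complete in blue and
\[
 |Y|\ge\max\{s+2t,\;p+q+t-1\}.
\]
Suppose that there is an injection $\varphi\colon A\to X$ such that every double
has an end $u$ for which $\varphi(u)$ has at least $r+t-1$ blue neighbours
in~$Z$. Then there is a monochromatic copy of~$H$.
\end{lemma}

The third lemma is needed only for Theorem~\ref{thm:sharp}.

\begin{lemma}[large cliques]\label{lem:clique}
Let $n\ge250$. If a coloured $K_{4n-10}$ contains a monochromatic $K_{n-7}$,
then it contains a monochromatic copy of~$H$.
\end{lemma}

Lemmas~\ref{lem:heavy} and~\ref{lem:clique} are proved in
Sections~\ref{sec:heavy} and~\ref{sec:clique}, respectively.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

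\subsection{The idea of the proof}

In a coloured complete graph on about $4n$ vertices, at least half of the
vertices have degree about $2n$ or more in the same colour, say red. Our
embedding lemma places the frame of $H$ on such vertices and embeds all singles
in red. This is the step that needs the factor~$4$, as the graph $K_{2,n-2}$
shows.

The doubles cannot be handled by density alone, since they may create odd cycles
while the red graph may be bipartite. We try to embed them greedily. If this
fails, we obtain a blue complete pair $(X,Y)$ with both sides of size about~$n$.
Then we discard the partial embedding and start again, with the frame inside
$X\setminus Y$.

If $a$ of these vertices have many blue neighbours outside~$Y$, then
Lemma~\ref{lem:heavy} applies. Otherwise $a$ of them have large red
neighbourhoods. These neighbourhoods all avoid~$Y$, so they overlap
substantially. A second greedy attempt in red can then fail only at an
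obstruction whose sides share at least $a$ vertices, and such an obstruction
contains a blue copy of~$H$.

\subsection{The main embedding lemma}

In the following lemma the sets $M$ and $Z$ are allowed to intersect.

\begin{lemma}[main embedding lemma]\label{lem:emb}
Let $F$ be a bipartite graph with classes $A$ and $B$ of sizes $a\ge d\ge1$ and
$b\ge1$, in which every vertex of $B$ has degree at most~$d$. Let $M$ and $Z$ be
non-empty vertex sets in a graph~$G$, and let $m=|M|$. Suppose that the vertices
of $Z$ have on average at least $D\ge a-1$ neighbours in~$M$, and that
\begin{equation}\label{eq:emb}
 |Z|\,(D)_{d-1}\,(D-a+1)>(b-1)\,(m)_d.
\end{equation}
Then $F$ has an embedding into $G$ that maps $A$ into $M$ and $B$ into~$Z$.
\end{lemma}

We postpone the proof to Section~\ref{sec:emb}. The lemma provides our first
obstruction.

\begin{lemma}[obstruction lemma]\label{lem:first}
Let $H$ be a normal graph of order $n$ and type $(a,s,t)$, and let
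$N\ge\max\{4(a+s)-6,\,2n-2\}$ be even. Then every coloured $K_N$ contains a
monochromatic copy of~$H$, or the greedy procedure in one of the colours gives
an obstruction $(X,Y)$ of some depth $i$ with
\[
 |X|,|Y|\ge N/2-n+2i+1.
\]
\end{lemma}

\begin{proof}
As $N$ is even, every vertex has degree at least $N/2$ in one of the colours. So
we may assume that the set $M$ of vertices of red degree at least $N/2$ has size
$m\ge N/2$.

We first embed the frame into $M$ and the singles in red. If $s=0$ or $a=1$,
this is immediate from $N/2\ge n-1$. Otherwise we apply Lemma~\ref{lem:emb} to
the red graph with $d=2$, $b=s$, $Z=V(K_N)$, and $D=m/2$. Here
$D\ge N/4>a-1$, and~\eqref{eq:emb} holds because
\[
 N\frac m2\Big(\frac m2-a+1\Big)
 =m^2\Big(\frac N4-(a-1)\frac N{2m}\Big)
 \ge m^2\Big(\frac N4-a+1\Big)
 \ge m^2\Big(s-\frac12\Big).
\]

Now run the greedy procedure in $V(K_N)$. At an obstruction of depth $i$,
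exactly $n-2i$ vertices have been used. The image of each end of the current
double is one of them and has at least $N/2$ red neighbours. Hence at least
$N/2-(n-2i-1)$ of these neighbours are unused.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:normal} we may assume that $H$ is normal, of type
$(a,s,t)$. Suppose that some coloured $K_{4n-6}$ has no monochromatic copy
of~$H$. By Lemma~\ref{lem:first} we have $t\ge1$, and there is a pair $(X,Y)$
with $|X|,|Y|\ge n$ that is complete in one colour, say blue.

If $|X\cap Y|\ge t$, then Proposition~\ref{prop:overlap} gives a blue
$K_{t,a,s+t}$, which contains $H$ by
Proposition~\ref{prop:colour}\ref{col:a}. Hence
$|X\setminus Y|>n-t=a+s+t\ge2a$. Choose $X_0\subseteq X\setminus Y$ of size
$2a-1$ and $Y_0\subseteq Y$ of size $n-1$. Let $Z$ be the set of all vertices
outside $X_0\cup Y_0$, so that
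\[
 |Z|=3n-2a-4=a+3s+6t-4.
\]

Suppose that $a$ vertices of $X_0$ have at least $2t-1$ blue neighbours in~$Z$.
Then Lemma~\ref{lem:heavy}, applied to $X_0$, $Y_0$, $Z$ with
$(p,q,r)=(a,s+t,t)$, gives a monochromatic copy of~$H$. So at least $a$ vertices
of $X_0$ have at most $\beta:=2t-2$ blue neighbours in~$Z$.

Since $|Z|-2\beta=a+3s+2t\ge s$, Lemma~\ref{lem:light} gives a blue complete
pair $(X',Y')$ with
\[
 |X'|,|Y'|\ge a+2s+2t\ge n
 \qquad\text{and}\qquad
 |X'\cap Y'|\ge a+2s+2>a.
\]
By Proposition~\ref{prop:overlap} there is a blue $K_{a,t,s+t}$, and hence a
blue copy of~$H$. This is a contradiction.
\end{proof}

\subsection{The sharp bound}

For the graph $K_{2,n-2}$ itself we use a result of Exoo, Harborth, and
Mengersen.

\begin{theorem}[\cite{EHM}]\label{thm:EHM}
For all $b\ge2$ we have $R(K_{2,b})\le4b-2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound was shown in the introduction. For the upper bound we may again
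assume that $H$ is normal, of type $(a,s,t)$. Set $N:=4n-10$.

Assume first that $t=0$. If $a=1$, then $H$ is a star and $R(H)\le2n-2$. If
$a=2$, then $H\subseteq K_{2,n-2}$ and Theorem~\ref{thm:EHM} applies. If
$a\ge3$, then
\[
 N-1>4n-2a-6=4(s-1)+2(a-1),
\]
so Theorem~\ref{thm:density} with $d=2$ and $\gamma=\frac12$ finds $H$ in the
majority colour.

Now let $t\ge1$, and suppose that some coloured $K_N$ has no monochromatic copy
of~$H$.

\begin{fact}\label{fac:union}
If $(X,Y)$ is complete in some colour and $|X|,|Y|\ge n-4$, then $|X\cup Y|\ge n$
and $X\ne Y$.
\end{fact}

Indeed, if either conclusion failed, then $X\cap Y$ would be a monochromatic
clique on at least $n-7$ vertices. This is excluded by Lemma~\ref{lem:clique}.

As $t\ge1$, we have $N\ge4(a+s)-6$. So Lemma~\ref{lem:first} gives an
obstruction $(X,Y)$ of some depth~$j$, complete in blue say, with
\begin{equation}\label{eq:first}
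 |X|,|Y|\ge n-4+2j\ge n-2.
\end{equation}
By Fact~\ref{fac:union} it does not occur at a loop. In particular $a\ge2$.

\begin{fact}\label{fac:room}
We have $|X\setminus Y|\ge2a-1$.
\end{fact}

To see this, note that $n-2\ge a+t$ by~\eqref{eq:normal}, that $n-2\ge s+2t$
because $a\ge2$, and that $|X\cup Y|\ge n$ by Fact~\ref{fac:union}. If
$|X\cap Y|\ge t$, then Proposition~\ref{prop:overlap} would give a blue
$K_{t,a,s+t}$, which contains~$H$. Thus
$|X\setminus Y|\ge n-2-(t-1)=a+s+t-1\ge2a-1$.

We distinguish two cases.
\smallskip

{\sl Case 1: $H$ has a loop.}
Then $t\ge j\ge2$, and $|Y|\ge n$ by~\eqref{eq:first}. Choose
$X_0\subseteq X\setminus Y$ of size $2a-1$ and $Y_0\subseteq Y$ of size $n-1$.
The set $Z$ of all remaining vertices has size $a+3s+6t-8$.

By Lemma~\ref{lem:heavy} with $(p,q,r)=(a,s+t,t)$, fewer than $a$ vertices of
$X_0$ have at least $2t-1$ blue neighbours in~$Z$. So we can apply
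Lemma~\ref{lem:light} with $\beta:=2t-2$, where
$|Z|-2\beta=a+3s+2t-4\ge s$. We obtain a blue obstruction $(X',Y')$ of some
depth $i$ with
\[
 |X'|,|Y'|\ge n+s-6+2i
 \qquad\text{and}\qquad
 |X'\cap Y'|\ge a+2s-4+2i.
\]
By Fact~\ref{fac:union} we have $|X'\cup Y'|\ge n$, and this obstruction does
not occur at a loop. Hence $i\ge2$. It follows that $|X'\cap Y'|\ge a$ and
$|X'|,|Y'|\ge n-2\ge a+s+t$. Proposition~\ref{prop:overlap} now gives a blue
$K_{a,t,s+t}$, a contradiction.
\smallskip

{\sl Case 2: $H$ has no loop.}
Choose $X_0\subseteq X\setminus Y$ of size $2a-2\ge a$ and $Y_0\subseteq Y$ of
size $n-2$. The set $Z$ of all remaining vertices has size $a+3s+6t-6$.

Suppose that $a-1$ vertices of $X_0$ have at least $2t$ blue neighbours in~$Z$.
Map the frame injectively into $X_0$ so that all these vertices are used. Every
double has two distinct ends, so one of its ends is mapped to such a vertex. By
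Proposition~\ref{prop:colour}\ref{col:b} we can apply Lemma~\ref{lem:heavy} with
$(p,q,r)=(a-1,s+t,t+1)$, and we get a monochromatic copy of~$H$.

Hence at least $a$ vertices of $X_0$ have at most $\beta:=2t-1$ blue neighbours
in~$Z$. Again $|Z|-2\beta=a+3s+2t-4\ge s$, so Lemma~\ref{lem:light} gives a blue
complete pair $(X',Y')$ with
\[
 |X'|,|Y'|\ge n+s-3
 \qquad\text{and}\qquad
 |X'\cap Y'|\ge a+2s-2.
\]
We have $|X'\cup Y'|\ge n$ by Fact~\ref{fac:union}, and
$|X'|,|Y'|\ge a+s+t$ because $s+t\ge3$ by~\eqref{eq:normal}.
Proposition~\ref{prop:overlap} therefore gives a blue $K_{a,t,s+t}$ if $s\ge1$,
and a blue $K_{a-2,t+1,t+1}$ if $s=0$. By Proposition~\ref{prop:colour} this
graph contains~$H$ in both cases, a contradiction.
\end{proof}

\section{Proof of the main embedding lemma}\label{sec:emb}

We use dependent random choice in the form developed by
Lee~\cite[Section~2]{Lee}. Tuples are weighted by the reciprocal of the size of
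their common neighbourhood, as already in~\cite{AKS}, and $A$ is mapped at
random into a set of small average weight. Lee keeps the images of $A$ and $B$
in separate parts of the host graph. We let them share the same vertices, and
control the resulting loss by a symmetry argument (Fact~\ref{fac:sym}).

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
By adding edges we may assume that every vertex of $B$ has degree exactly~$d$.
All tuples in this proof are ordered $d$-tuples of distinct vertices. For a
tuple $Q$ in $M$ let $C(Q)$ be the set of its common neighbours in~$Z$. For
$z\in Z$ let $U_z$ be the set of neighbours of $z$ in~$M$, and put
\[
 w(z):=\sum_{Q\text{ in }U_z}\frac1{|C(Q)|}.
\]
Each tuple $Q$ with $C(Q)\neq\emptyset$ contributes exactly $1$ to
$\sum_{z\in Z}w(z)$. So this sum is at most $(m)_d$.

Define $f(x):=(x)_{d-1}(x-a+1)$ for $x\ge a-1$, and $f(x):=0$ for $x<a-1$. On
$[a-1,\infty)$ this is a product of non-negative increasing linear functions,
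and $f(a-1)=0$. Hence $f$ is convex and non-decreasing. By Jensen's inequality
and~\eqref{eq:emb},
\[
 \sum_{z\in Z}f(|U_z|)\ge|Z|f(D)>(b-1)\sum_{z\in Z}w(z).
\]
We can thus fix $z\in Z$ such that $U:=U_z$ and $h:=|U|$ satisfy
\begin{equation}\label{eq:z}
 f(h)>(b-1)w(z).
\end{equation}
In particular $f(h)>0$, so $h\ge a$.

Let $\varphi\colon A\to U$ be a uniformly random injection. For $y\in B$ fix an
order of its neighbours, let $Q_y$ be the image of this tuple under~$\varphi$,
and set $S_y:=C(Q_y)\setminus\varphi(A)$. Since $z\notin U$, we always have
$z\in S_y$.

\begin{fact}\label{fac:sym}
For every $y\in B$ and every tuple $Q$ in $U$,
\[
 \Exp\Big[\frac1{|S_y|}\,\Big|\,Q_y=Q\Big]
 \le\frac{h-d+1}{h-a+1}\cdot\frac1{|C(Q)|}.
\]
\end{fact}

To prove this, write $C:=C(Q)$ and note that $C$ contains $z$ but no vertex
of~$Q$. Let $U^+:=(U\setminus Q)\cup\{z\}$, and let $W$ be a uniformly random
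subset of $U^+$ of size $a-d$. The event $z\notin W$ has probability
$(h-a+1)/(h-d+1)$. Conditioned on this event, $W$ is distributed as
$\varphi(A)\setminus Q$ conditioned on $Q_y=Q$.

For $v\in C$ put $\xi_v:=1/|C\setminus W|$ if $v\notin W$, and $\xi_v:=0$
otherwise. Then $\sum_{v\in C}\xi_v\le1$. If $v\in C\cap U^+$, then exchanging
$v$ and $z$ shows that $\Exp\,\xi_v=\Exp\,\xi_z$. If $v\in C\setminus U^+$, then
$v$ is never in~$W$, so $\xi_v\ge\xi_z$. Hence $\Exp\,\xi_z\le1/|C|$. Dividing
by the probability of $z\notin W$ gives Fact~\ref{fac:sym}.

The tuple $Q_y$ is uniformly distributed over the $(h)_d$ tuples in~$U$.
Therefore
\[
 \Exp\frac1{|S_y|}\le\frac{h-d+1}{h-a+1}\cdot\frac{w(z)}{(h)_d}
 =\frac{w(z)}{f(h)}.
\]
By~\eqref{eq:z} there is a choice of $\varphi$ with
\begin{equation}\label{eq:hall}
 (b-1)\sum_{y\in B}\frac1{|S_y|}<b.
\end{equation}

It remains to choose distinct representatives from the sets~$S_y$. If this were
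impossible, then by Hall's theorem some $j\le b$ of these sets would have a
union of size at most $j-1$. As the sets are non-empty, $j\ge2$. The sum
in~\eqref{eq:hall} would then be at least $j/(j-1)\ge b/(b-1)$, a contradiction.
Mapping each $y\in B$ to its representative completes the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We apply Lemma~\ref{lem:emb} with $M$ and $Z$ both equal to the whole vertex
set, and with $D:=\gamma(N-1)$. By~\eqref{eq:density},
\[
 D-(a-1)-\tbinom{d-1}{2}>\gamma^{1-d}(b-1)\ge0.
\]
Since $\prod(1-x_i)\ge1-\sum x_i$ for numbers $x_i\in[0,1]$, it follows that
\[
 (D)_{d-1}(D-a+1)\ge D^{d-1}\Big(D-(a-1)-\tbinom{d-1}{2}\Big)
 >(b-1)(N-1)^{d-1}.
\]
As $(N)_d\le N(N-1)^{d-1}$, this gives~\eqref{eq:emb}.

For the last assertion take a most frequent colour and $\gamma=1/k$. The value
$N=k^d(a+b)$ satisfies~\eqref{eq:density}, because $k(a-1)\le k^d(a-1)$ and
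$1+k\binom{d-1}{2}<2k^d$.
\end{proof}

\section{Heavy vertices and large cliques force monochromatic copies}
\label{sec:comb}

\subsection{A tool}

We need the following consequence of the Tutte--Berge formula (see,
e.g.,~\cite{LP}).

\begin{proposition}\label{prop:matching}
Let $p\ge1$ and $q\ge\ell\ge1$. Every coloured $K_{p+q+\ell-1}$ contains a blue
matching with $\ell$ edges or a red $K_{p,q}$.
\end{proposition}

\begin{proof}
Suppose that there is no such blue matching. By the Tutte--Berge formula there
is a set $S$ such that the components $C_1,C_2,\dots$ of the blue graph
minus~$S$, ordered by non-increasing size, satisfy
\[
 |S|+\sum_i\big\lfloor|C_i|/2\big\rfloor\le\ell-1.
\]
Put $\mu:=\ell-1-|S|$. The components contain $p+q+\mu$ vertices in total, and
$\sum_i(|C_i|-1)\le2\mu$. Thus $|C_1|\le2\mu+1$, and $|C_i|\le\mu+1$ for
$i\ge2$.

The components other than $C_1$ contain at least $p+q-\mu-1\ge p$ vertices. Let
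$P$ be a minimal union of such components with $|P|\ge p$. Then $|P|\le p+\mu$,
so the components not in $P$ contain at least $q$ vertices. All edges between
these vertices and $P$ are red.
\end{proof}

\subsection{Heavy vertices}\label{sec:heavy}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
We try to extend $\varphi$ to a blue copy of~$H$. Label the walk through each
double as $uxyv$, where $\varphi(u)$ has at least $r+t-1$ blue neighbours
in~$Z$. Embed doubles in blue with $x$ in $Z$ and $y$ in~$Y$, on disjoint
vertices, until no further double can be embedded in this way. Let $j$ be the
number of embedded doubles, and let $Y'$ be the set of unused vertices of~$Y$.

Assume first that $Y'$ contains a blue matching with $t-j$ edges. This includes
the case $j=t$. Place the remaining doubles on this matching and the singles on
unused vertices of~$Y$, which is possible since $|Y|\ge s+2t$. As $(X,Y)$ is
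complete in blue, we obtain a blue copy of~$H$.

Otherwise $j<t$. Take a double that has not been embedded, with walk $uxyv$, and
let $Z'$ be the set of unused blue neighbours of $\varphi(u)$ in~$Z$. Then
$|Z'|\ge r+t-1-j\ge r$. All edges between $Z'$ and $Y'$ are red, because a blue
one could be used for this double. Moreover $|Y'|\ge p+q+(t-j)-1$ and
$q\ge t-j$. So Proposition~\ref{prop:matching} gives a red $K_{p,q}$ in~$Y'$.
Together with $r$ vertices of $Z'$ it forms a red $K_{p,q,r}$, which
contains~$H$.
\end{proof}

\subsection{Large cliques}\label{sec:clique}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Let $L$ be a monochromatic clique on $n-7$ vertices, say blue, and let $Z$ be
the set of the other $3n-3$ vertices. Let $M$ consist of the vertices of $L$
with more than $n/2$ blue neighbours in~$Z$.

If $|L\setminus M|\ge a$, we apply Lemma~\ref{lem:light} with $\beta=n/2$. It
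gives a red copy of~$H$, or a blue complete pair whose sides share at least
$2n-3-(s+2t-2)\ge n$ vertices. In the second case there is a blue~$K_n$, so we
are done in both cases.

By~\eqref{eq:normal} we may therefore assume that
$m:=|M|\ge n-7-(a-1)\ge n/2-6\ge119$. Also by~\eqref{eq:normal}, we have
$s+t\ge7$. So $H$ has an independent set $B$ of $7$ vertices of degree at most
two. Let $A^*\subseteq V(H)\setminus B$ be a set of $14$ vertices containing all
their neighbours, and let $F$ be the bipartite subgraph of $H$ between $A^*$
and~$B$.

The vertices of $Z$ have on average at least $D:=m/6>13$ blue neighbours
in~$M$. Since $13/m<1/9$, we get
\[
 |Z|\,D\,(D-13)=m^2\,\frac{n-1}{2}\Big(\frac16-\frac{13}m\Big)
 >m^2\,\frac{n-1}{36}>6m^2.
\]
By Lemma~\ref{lem:emb} with $d=2$, there is a blue copy of $F$ with $A^*$ in $M$
and $B$ in~$Z$. Mapping the other $n-21$ vertices of $H$ to the unused vertices
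of $L$ gives a blue copy of~$H$.
\end{proof}

\section{Concluding remarks}

We have not optimised the threshold $250$ in Theorem~\ref{thm:sharp}. Beyond
small values of~$n$ it is needed only in Lemma~\ref{lem:clique}, and the
triangle shows that some threshold is necessary. Our argument leaves open
whether $K_{2,n-2}$ is the only subdivided graph that can attain the bound
$4n-10$ for large~$n$.

Every subdivided graph is $2$-degenerate. Our proof relies on the vertices of
high degree being independent, since this allows us to embed them first and at
random. It would be interesting to know whether the constant $4$ survives
without this property.

\begin{question}
Does every $2$-degenerate graph $H$ on $n$ vertices satisfy
$R(H)\le(4+o(1))n$?
\end{question}

\end{document}
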